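\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\pr{{\mathbb P}}
\def\ex{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\Po{{\rm Po}}
\def\tQ{{\widetilde Q}}
\def\tl{{\tilde\lambda}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Sharp local limit approximations for\\ Markov population processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi_n$ be the equilibrium distribution of a density dependent Markov
jump process with population scale~$n$, whose jumps have $2+\alpha$ moments.
For processes on~$\Z$ and $0<\alpha\le1$, Socoll and Barbour approximated the
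point probabilities of~$\Pi_n$ by translated Poisson probabilities, with error
$O(n^{-(1+\alpha)/2}\sqrt{\log n})$. Under weaker assumptions, we remove the
logarithm, and determine the exact order of the error up to a term
$O(n^{-1})$. On~$\Z^d$, for every $d\ge1$ and $\alpha\ge0$, we prove an
Edgeworth expansion with remainder $o(n^{-\alpha/2})$ in total variation and
$o(n^{-(d+\alpha)/2}+n^{-2-\alpha})$ for point probabilities. None of the three
exponents can be improved. In particular, $2+\alpha$ moments guarantee the
uniform local limit theorem if and only if $d\le4+2\alpha$.
\end{abstract}

\noindent{\it Keywords:} density dependent Markov process; equilibrium
distribution; local limit theorem; Edgeworth expansion; parametrix

\section{Introduction}

A density dependent population process of typical size~$n$, whose drift has an
attracting zero~$c$, fluctuates about~$nc$ on the scale~$\sqrt n$, and the
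fluctuations are approximately normal (Kurtz, 1981). This paper asks how
accurately the individual probabilities of its equilibrium
distribution~$\Pi_n$ can be approximated. For processes on~$\Z$ whose jumps
have $2+\alpha$ moments, $0<\alpha\le1$, Socoll \& Barbour~(2010) showed
that~$\Pi_n$ is within $O(n^{-\alpha/2})$ of a translated Poisson distribution
in total variation. For point probabilities, Socoll \& Barbour~(2009)~[SB]
obtained the bound $O(n^{-(1+\alpha)/2}\sqrt{\log n})$, which misses the rate
for sums of independent random variables by the factor $\sqrt{\log n}$. In
Theorem~\ref{exact}, we give matching upper and lower bounds for this error.
They show that the factor is not needed, and yield a necessary and sufficient
condition for the rate $O(n^{-(1+\alpha)/2})$.

Stein's method for local approximation has since been developed by Barbour,
R\"ollin \& Ross~(2019), with applications to other models. For population
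processes on~$\Z^d$ with finitely many kinds of jump, Barbour, Luczak \&
Xia~(2018a,b) established discrete normal approximation in total variation,
with error $O(n^{-1/2}\log n)$. Corrections of higher order are given formally
by the system size expansion of van Kampen~(1961); see Thomas \& Grima~(2015)
for distributions, and Gast, Bortolussi \& Tribastone~(2019) for rigorous
results on expectations of smooth functions. In Theorem~\ref{expansion}, we
prove the expansion for point probabilities and in total variation, in every
dimension, and to as many terms as the moments allow. This also removes the
logarithm from the multivariate bound. The conclusion differs from that for
independent lattice vectors (Bhattacharya \& Ranga Rao, 1976, Section~22) by an
extra term $o(n^{-2-\alpha})$, which matters only if $d>4+\alpha$.
Theorem~\ref{sharp} shows that this term has to be present.

Our argument treats the equilibrium equations as a linear system, and shows
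that an approximate solution must be close to~$\Pi_n$. In Section~2, we bound
the point probabilities far from~$nc$. The main step is in Section~3, where we
compare the process over a short time with a random walk whose rates are
evaluated along a solution of the drift equation, run backwards from the point
of interest. This converts a total variation bound into a pointwise bound
without loss. It is a form of the parametrix method, used for Markov chains by
Konakov \& Mammen~(2000); the device of freezing coefficients along a flow is
taken from Delarue \& Menozzi~(2010). The approximation theorems are deduced in
Section~4, and Section~5 contains the example which shows them to be sharp.

\subsection*{Preliminaries}

Fix $d\ge1$ and $\cD\subset\R^d$. For each~$n$, let $Z_n$ be an irreducible
Markov jump process on $\cS_n:=\Z^d\cap n\cD$, with transitions
\[
  k\ \to\ k+j\quad\mbox{at rate}\quad n\lambda_j(k/n),\qquad
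  j\in\Z^d\setminus\{0\},
\]
none of which leads out of~$\cS_n$. We set $\lambda_j:=0$ outside~$\cD$, and
write
\[
  F(z):=\sum_j j\lambda_j(z),\qquad \sigma^2(z):=\sum_j jj^T\lambda_j(z).
\]
We suppose that $\cD$ contains a ball $B_\delta:=\{z\colon|z-c|\le\delta\}$,
$\delta>0$, and that the following assumptions hold.

\medskip\noindent
{\bf B1:} $F(c)=0$, and the eigenvalues of $A:=DF(c)$ have negative real parts.
There are $\mu>0$ and $V\in C^2(\R^d)$, with bounded second derivatives, such
that $V(c)=0$, $V(z)\ge|z-c|^2$ for all~$z$, and
\[
   F(z)\cdot\nabla V(z)\ \le\ -\mu\min\{|z-c|,|z-c|^2\},\qquad z\in\cD.
\]
{\bf B2:} $\lambda_j(z)\le c_j(1+|z-c|)$ for all $j$ and~$z$, where
$\sum_j|j|^{2+\alpha}c_j<\infty$ for some $\alpha\ge0$.

\medskip\noindent
{\bf B3:} The set $\{j\colon\lambda_j(c)>0\}$ generates the group~$\Z^d$.

\medskip\noindent
{\bf B4:} For some integer $M\ge\alpha+1$, each $\lambda_j$ is of class~$C^M$
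on~$B_\delta$, and $\|D^r\lambda_j\|\le c_j|j|^{r-1}$ there, for $1\le r\le M$.

\medskip
Assumptions A1--A4 of~[SB] imply B1--B4 with $d=1$, $M=2$ and $V(z)=(z-c)^2$,
after multiplying the~$c_j$ by a constant. Here A1 is read, as in the proof of
Theorem~2.1 of Socoll \& Barbour~(2010), with $F(z)$ having the sign of $c-z$.
We do not need their conditions that $\lambda_1(c)>0$, and that $\lambda_j$ and
its derivatives be controlled near~$c$ by multiples of~$\lambda_j(c)$.

Under B1--B4, the equilibrium distribution~$\Pi_n$ exists for all large~$n$
(Lemma~\ref{moment}), and only such~$n$ are considered. By~B3, $\sigma^2(c)$ is
positive definite, and hence so is the solution~$\Sigma$ of
$A\Sigma+\Sigma A^T+\sigma^2(c)=0$. Let $\varphi$ be the density of the normal
distribution with mean~$0$ and covariance matrix~$\Sigma$.

For $d=1$, write $v:=\Sigma=\sigma^2(c)/\{2|F'(c)|\}$. The error studied
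in~[SB] is
\[
  \Delta_n\ :=\ \sup_{k\in\Z}\bigl|\Pi_n(k+\lfloor nc\rfloor)
        -\Po(nv)\{k+\lfloor nv\rfloor\}\bigr|.
\]
We show that it is governed by
\[
  \varepsilon_n\ :=\ \sum_{|j|>\sqrt n}j^2\lambda_j(c)
   +\frac1n\sum_{|j|\le\sqrt n}j^4\lambda_j(c)
   +\frac1{\sqrt n}\Bigl|\sum_{|j|\le\sqrt n}j^3\lambda_j(c)\Bigr|.
\]
The notation $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from zero and
infinity for large~$n$.

\begin{theorem}\label{exact}
If $d=1$ and Assumptions B1--B4 hold with $\alpha=0$ and $M=2$, then
\[
   \Delta_n+n^{-1}\ \asymp\ n^{-1/2}\varepsilon_n+n^{-1}.
\]
\end{theorem}

\begin{corollary}\label{rates}
Suppose that the conditions of Theorem~\ref{exact} hold.
\begin{enumerate}
\item If B2 holds with $0<\alpha\le1$, and in particular under the assumptions
of\/~{\rm[SB]}, then $\Delta_n=O(n^{-(1+\alpha)/2})$.
\item For $0<\beta\le1$, we have $\Delta_n=O(n^{-(1+\beta)/2})$ if and only if,
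as $x\to\infty$, $\sum_{|j|>x}j^2\lambda_j(c)=O(x^{-\beta})$ and, when
$\beta=1$, also $\sum_{|j|\le x}j^3\lambda_j(c)=O(1)$.
\item If B2 holds with $\alpha=1$, then $\Delta_n\asymp n^{-1}$ whenever
$\kappa\ne v$, where
\[
  \kappa\ :=\ \frac{3v^2F''(c)+3v(\sigma^2)'(c)+\sum_jj^3\lambda_j(c)}{3|F'(c)|}.
\]
\end{enumerate}
\end{corollary}

\noindent These statements are the counterparts of results of Hall~(1982) and
Ibragimov~(1966) for independent summands. As an example, the rates
$\lambda_1=\lambda_2=1$, $\lambda_{-1}(z)=\max\{z,1\}$ satisfy the assumptions
of~[SB], and have $v=4$ and $\kappa=6$.

To describe the expansion for general $d$ and~$\alpha$, put
$m:=\lfloor\alpha\rfloor$ and $h:=n^{-1/2}$, and associate with $k\in\Z^d$ the
quantities
\[
   z:=k/n,\qquad w:=h(k-nc),\qquad \rho:=1+|z-c|.
\]
Functions of $z$ or~$w$ are in this way also regarded as functions of~$k$. Let
$\lambda_{j,a}$ be the homogeneous term of degree~$a$ in the Taylor expansion of
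$\lambda_j(c+\cdot)$ at zero, and define operators on functions of $w\in\R^d$ by
\begin{equation}\label{Ls}
  \cL_sg\ :=\ \sum_{a=0}^{s+1}\sum_j
    \frac{(-j\cdot\nabla)^{s+2-a}}{(s+2-a)!}\,(\lambda_{j,a}\,g),
  \qquad 0\le s\le m.
\end{equation}
The sums converge by B2 and~B4. Note that
$\cL_0g=\frac12{\rm tr}(\sigma^2(c)D^2g)-{\rm div}(gAw)$ is the forward
operator of an Ornstein--Uhlenbeck process, and that $\cL_0\varphi=0$. Starting
from $P_0:=1$, the equations
\begin{equation}\label{Pr}
  \sum_{s=0}^r\cL_s(P_{r-s}\varphi)=0,\qquad \int P_r\varphi=0,
  \qquad 1\le r\le m,
\end{equation}
determine polynomials~$P_r$ (Lemma~\ref{polys}). Set
\[
   q_n:=\varphi\sum_{r=0}^m h^rP_r,\qquad Q_n(k):=h^dq_n(w),
\]
and let $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the usual norms for
functions on~$\Z^d$.

\begin{theorem}\label{expansion}
Under Assumptions B1--B4, for any $d\ge1$ and $\alpha\ge0$,
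\[
  \|\Pi_n-Q_n\|_1=o(n^{-\alpha/2}),\qquad
  \|\Pi_n-Q_n\|_\infty=o\bigl(n^{-(d+\alpha)/2}+n^{-2-\alpha}\bigr).
\]
\end{theorem}

\begin{theorem}\label{sharp}
For any $d\ge1$, $\alpha\ge0$ and $\gamma>0$, there are smooth rates on
$\cD=[0,\infty)^d$, satisfying B1--B4, such that, for all large~$n$,
\[
  \|\Pi_n-Q_n\|_1\ge n^{-\gamma-\alpha/2},\qquad
  \|\Pi_n-Q_n\|_\infty\ge n^{-\gamma}\bigl(n^{-(d+\alpha)/2}+n^{-2-\alpha}\bigr).
\]
\end{theorem}

\noindent Thus B1--B4 guarantee the classical remainder $o(n^{-(d+\alpha)/2})$
exactly when $d\le4+\alpha$, and the local limit theorem
$\|\Pi_n-h^d\varphi(w)\|_\infty=o(n^{-d/2})$ exactly when $d\le4+2\alpha$.

The proofs give a little more. The term $n^{-2-\alpha}$ comes from Section~2,
which uses only B1 and~B2, so it can be replaced by~$n^{-p}$ for any $p\ge2$
such that $\sum_j|j|^pc_j<\infty$. Also, the rates outside~$B_\delta$ may depend
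on~$n$, if B1 and~B2 hold uniformly for large~$n$. This covers the processes of
Barbour, Luczak \& Xia~(2018a), restricted to a small level set of
$(z-c)^T\Sigma^{-1}(z-c)$. Indeed, if $V$ is a multiple of this form, the jumps
suppressed at the boundary increase~$V$, and so satisfy
$j\cdot\nabla V\ge-O(n^{-1})$. For these processes, discrete normal
approximation therefore has error $O(n^{-1/2})$ in total variation and
$O(n^{-(d+1)/2})$ pointwise. Unlike those authors, we do not track the
dependence of the constants on~$d$.

In what follows, $C$ denotes a positive constant, not depending on~$n$, which
may change from line to line. We write $\ip uf:=\sum_ku(k)f(k)$, and define the
generator and its adjoint by
\begin{align*}
  \cA_nf(k)&:=n\sum_j\lambda_j(k/n)\{f(k+j)-f(k)\},\\
  \cA_n^*u(k)&:=n\sum_j\{\lambda_j((k-j)/n)u(k-j)-\lambda_j(k/n)u(k)\}.
\end{align*}
Let $\cU_n$ be the set of $u\colon\Z^d\to\R$ which vanish outside~$\cS_n$ and
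satisfy $\ip{|u|}{\rho}<\infty$. By B2 and Fubini's theorem,
\begin{equation}\label{dual}
   \ip u{\cA_nf}=\ip{\cA_n^*u}f\qquad\mbox{for $u\in\cU_n$ and bounded $f$}.
\end{equation}
Our plan is to bound any $u\in\cU_n$ in terms of~$\cA_n^*u$. Since
$\cA_n^*\Pi_n=0$, it then remains to show that $Q_n$ almost solves the same
equation, which is a matter of Taylor expansion.

\section{Point probabilities in the tails}

We begin by extending the usual Lyapunov function argument to signed measures,
by way of a discrete form of Kato's inequality.

\begin{lemma}\label{kato}
Let $u\in\cU_n$, and let $H\ge0$ be a function of at most quadratic growth such
that $\cA_nH/\rho$ is bounded above on~$\cS_n$. Then
\[
   \ip{|u|}{-\cA_nH}\ \le\ \ip{|\cA_n^*u|}H .
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $\cA_n^*|u|\ge-|\cA_n^*u|$. For any $L>0$, we also
have $\cA_n(H\wedge L)\le I[H\le L]\,\cA_nH$. Hence, by~\eqref{dual},
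\[
  \ip{|u|}{I[H\le L]\,\cA_nH}\ \ge\ \ip{\cA_n^*|u|}{H\wedge L}
   \ \ge\ -\ip{|\cA_n^*u|}H.
\]
The positive part of $\cA_nH$ is summable against~$|u|$, so we can let
$L\to\infty$.
\end{proof}

Write $\omega:=n\min\{|z-c|,|z-c|^2\}=|w|\min\{\sqrt n,|w|\}$, and note that
$\rho\le2+\omega/n$.

\begin{lemma}\label{moment}
For all large~$n$, $Z_n$ has an equilibrium distribution $\Pi_n\in\cU_n$, and
\[
  \ip{|u|}\omega\ \le\ C\|u\|_1+C\ip{|\cA_n^*u|}{|w|^2},\qquad u\in\cU_n.
\]
In particular, $\ip{\Pi_n}\omega\le C$.
\end{lemma}

\begin{proof}
Taylor's theorem and~B2 give $\cA_nV\le F\cdot\nabla V+C\rho/n$. So, by~B1,
\begin{equation}\label{drift}
   n\cA_nV\ \le\ C-\tfrac12\mu\omega\qquad\mbox{on }\cS_n
\end{equation}
for large~$n$. Theorem~A of the Appendix, with $H=nV$ and $f=1+\mu\omega/4$, gives
the first statement. The second follows from Lemma~\ref{kato}, because
$nV\le C|w|^2$.
\end{proof}

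\begin{lemma}\label{tail}
For each $\eta>0$,
\[
   T_n(\eta)\ :=\ \ip{\Pi_n}{\rho\,I[|z-c|>\eta]}\ =\ o(n^{-1-\alpha}).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and non-decreasing, with $\Psi=0$ on $[0,\eta^2/2]$ and
$\Psi'=1$ on $[\eta^2,\infty)$. Then $H:=\Psi(V)$ has bounded second
derivatives, and vanishes on $B_{2\eta'}$ for some $0<\eta'<\eta$. For
$|z-c|>\eta'$, Taylor's theorem, B1 and~B2 give
\[
   \cA_nH\ \le\ -C^{-1}\rho\,I[|z-c|>\eta]+C\rho/n\qquad\mbox{on }\cS_n.
\]
For $|z-c|\le\eta'$, only jumps with $|j|>n\eta'$ contribute, and
\[
   \cA_nH\ \le\ \frac Cn\sum_{|j|>n\eta'}c_j|j|^2\ =\ o(n^{-1-\alpha}).
\]
Lemma~\ref{kato} thus gives
$T_n(\eta)\le Cn^{-1}T_n(\eta')+o(n^{-1-\alpha})$. Apply this $m+2$ times, and
use $\ip{\Pi_n}\rho\le C$.
\end{proof}

A single point has probability smaller by a further factor of~$n$, because the
drift carries the process past it in a time of order~$1/n$. To prove this with
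no regularity of the rates, we use the test function behind the inequality of
Dubins \& Savage~(1965).

\begin{theorem}\label{far}
For each $\eta>0$, $\ \sup_{|x/n-c|>\eta}\Pi_n(x)=o(n^{-2-\alpha})$.
\end{theorem}

\begin{proof}
The non-increasing function $\psi(s):=1/(1+\max\{s,0\})$ satisfies
\begin{equation}\label{DS}
   \psi(s-y)-\psi(s)\ \le\ \frac{y+y^2}{(1+s)^2},\qquad s\ge0,\ y\in\R.
\end{equation}
Indeed, $(1+s)^2$ times the left hand side equals $y+y^2/(1+s-y)$ if $y\le s$,
and $s+s^2$ if $y>s$.

Let $R:=\sqrt{1+V}$. As a function of~$z$ it has bounded gradient, and
$C^{-1}\rho\le R\le C\rho$. By concavity of the square root and~\eqref{drift},
there is $\mu'>0$ such that, for large~$n$,
\begin{equation}\label{Rdrift}
   \cA_nR\ \le\ \cA_nV/(2R)\ \le\ -2\mu'\qquad
   \mbox{on }\cS_n\cap\{|z-c|\ge\eta/2\}.
\end{equation}
Fix $x\in\cS_n$ with $|x/n-c|>\eta$; no constant below depends on~$x$. For
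$\theta>0$, put
\[
   s(k):=\theta n\log\{R(x)/R(k)\},\qquad f(k):=\psi(s(k)).
\]
Then $s(k+j)\ge s(k)-y_j$, where $y_j:=\theta n\{R(k+j)-R(k)\}/R(k)$ satisfies
$|y_j|\le C\theta|j|/R(k)$. If $s(k)\ge0$, it follows from \eqref{DS} and~B2
that
\[
   \cA_nf(k)\ \le\ \frac{\theta n\,\{\cA_nR(k)+C\theta\}}{R(k)(1+s(k))^2}.
\]
If $s(k)<0$, then $f$ is maximal at~$k$, and $\cA_nf(k)\le0$. Choose $\theta$ so
that $C\theta\le\mu'$. Then $\cA_nf\le0$ on the set in~\eqref{Rdrift}, and
$\cA_nf(x)\le-\theta\mu'n/R(x)$.

Now let $G:=\max\{|z-c|-\eta/2,0\}$, and write
\[
  \cA_n(fG)(k)=G(k)\cA_nf(k)+n\sum_j\lambda_j(k/n)f(k+j)\{G(k+j)-G(k)\}.
\]
The first term is non-positive on~$\cS_n$, and is at most $-n/C$ at $k=x$. Since
$0\le f\le1$, the second is at most $C\rho$ everywhere; for $|z-c|\le\eta/4$, it
is at most $C\sum_{|j|>n\eta/4}c_j|j|=o(n^{-1-\alpha})$. Lemma~\ref{kato}, with
$H=fG$, gives
\[
   n\Pi_n(x)\ \le\ CT_n(\eta/4)+o(n^{-1-\alpha}),
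\]
and the theorem follows from Lemma~\ref{tail}.
\end{proof}

\section{Approximate solutions of the equilibrium equations}

By B3 and continuity, after reducing~$\delta$, there is a finite set~$J$
generating~$\Z^d$ such that the $\lambda_j$, $j\in J$, are bounded away from
zero on~$B_\delta$. We also have
\begin{equation}\label{lip}
   |\lambda_j(z)-\lambda_j(\xi)|\ \le\ Cc_j|z-\xi|,\qquad
   \xi\in B_{\delta/2},\ z\in\R^d.
\end{equation}
For $z\in B_\delta$, this follows from~B4. Otherwise it follows from~B2, since
then $|z-\xi|\ge|z-c|/2\ge\delta/2$.

Given a continuous path $\xi\colon[0,\tau]\to B_{\delta/2}$, let
$(S_t,\,0\le t\le\tau)$ be the random walk which starts at zero and makes
jumps~$j$ at rate $n\lambda_j(\xi(t))$. Write $p_t(y):=\pr[S_t=y]$.

\begin{lemma}\label{walk}
For $0<t\le\tau$ and $l\in\Z^d$, with $C$ not depending on $t$, $l$ or~$\xi$,
\begin{enumerate}
\item $\|p_t\|_\infty\le C(nt)^{-d/2}$;
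\item $\sum_y|p_t(y-l)-p_t(y)|\le C|l|(nt)^{-1/2}$;
\item $\sum_y|y-\ex S_t|\,|p_t(y-l)-p_t(y)|\le C|l|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S_t=\sum_jjN_j$, for independent $N_j\sim\Po(\nu_j)$. Here
$\nu_j\ge nt/C$ for $j\in J$, and $\ex|S_t-\ex S_t|^2=\sum_j|j|^2\nu_j\le Cnt$.
Choose $d$ linearly independent elements of~$J$. Given all the other~$N_j$, the
value of~$S_t$ determines the $d$ corresponding Poisson variables. Since
$\Po(\nu)\{i\}\le C\nu^{-1/2}$ for all~$i$, part~1 follows.

For $j\in J$, the identity $\nu\,\Po(\nu)\{i-1\}=i\,\Po(\nu)\{i\}$ gives
\[
   p_t(y-j)-p_t(y)\ =\ \ex\{(N_j/\nu_j-1)I[S_t=y]\}.
\]
As $\ex(N_j/\nu_j-1)^2=1/\nu_j$, parts 2 and~3 for $l\in J$ follow from the
Cauchy--Schwarz inequality. Now any~$l$ is a sum of at most $C|l|$ elements of
$J\cup(-J)$, and $l\mapsto\|g(\cdot-l)-g\|_1$ is even and subadditive for any
summable~$g$. Taking $g=p_t$ proves part~2. For part~3, take
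$g(y)=|y-\ex S_t|\,p_t(y)$, and note that, for every~$l$, the sum in question
differs from $\|g(\cdot-l)-g\|_1$ by at most~$|l|$.
\end{proof}

For bounded~$f$, let $f_t(k):=\ex f(k+S_t)$. Then
$\partial_tf_t=\cA_nf_t-e_t$, where
\[
  e_t(k):=n\sum_j\{\lambda_j(k/n)-\lambda_j(\xi(t))\}\{f_t(k+j)-f_t(k)\}.
\]
For fixed~$n$, $\partial_tf_t$ is bounded. Summing against $u\in\cU_n$ and
using~\eqref{dual}, we therefore obtain
\begin{equation}\label{duhamel}
  \ip uf\ =\ \ip u{f_\tau}
     +\int_0^\tau\bigl\{\ip u{e_t}-\ip{\cA_n^*u}{f_t}\bigr\}\,dt,
\end{equation}
where, by~\eqref{lip},
\begin{equation}\label{et}
  |e_t(k)|\ \le\ C|k-n\xi(t)|\sum_jc_j|f_t(k+j)-f_t(k)|.
\end{equation}
Our first application of~\eqref{duhamel} is the step that avoids the logarithm.

\begin{theorem}\label{supnorm}
For all $u\in\cU_n$,
\[
  \|u\|_\infty\ \le\ Cn^{-d/2}\|u\|_1+C\|\cA_n^*u\|_\infty
       +\sup_{|x/n-c|>\delta/4}|u(x)|.
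\]
\end{theorem}

\begin{proof}
Let $|x/n-c|\le\delta/4$, and let $\xi$ solve $\dot\xi=-F(\xi)$, $\xi(0)=x/n$.
The solution stays in~$B_{\delta/2}$ up to a time $\tau_0>0$ that does not depend
on $x$ or~$n$, and
\[
   \ex S_t\ =\ n\int_0^tF(\xi(s))\,ds\ =\ x-n\xi(t).
\]
Take $f$ to be the indicator of~$\{x\}$. With $y:=x-k$, we then have
$f_t(k)=p_t(y)$ and $|k-n\xi(t)|=|y-\ex S_t|$. Hence $\|f_t\|_1=1$, and
\eqref{et} and Lemma~\ref{walk}\,(3) give
$\|e_t\|_1\le C\sum_jc_j|j|=:C_0$. By \eqref{duhamel} and
Lemma~\ref{walk}\,(1),
\[
  |u(x)|\ \le\ C(n\tau)^{-d/2}\|u\|_1+C_0\tau\|u\|_\infty
        +\tau\|\cA_n^*u\|_\infty,\qquad 0<\tau\le\tau_0.
\]
Take $\tau:=\min\{\tau_0,1/(2C_0)\}$. The maximum of~$|u|$ is attained. If this
happens at an~$x$ as above, the middle term can be absorbed into the left hand
side. If not, there is nothing to prove.
\end{proof}

To bound $\|u\|_1$, we need the uniqueness of the Ornstein--Uhlenbeck
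equilibrium among signed measures.

\begin{lemma}\label{unique}
Let $\nu$ be a signed measure on~$\R^d$ with $\int(1+|w|)\,d|\nu|<\infty$ and
$\nu(\R^d)=0$. If
\begin{equation}\label{OU}
  \int\bigl\{i\theta\cdot Aw-\tfrac12\theta^T\sigma^2(c)\theta\bigr\}
     e^{i\theta\cdot w}\,\nu(dw)=0\qquad\mbox{for all }\theta\in\R^d,
\end{equation}
then $\nu=0$.
\end{lemma}

\begin{proof}
The Fourier transform $\hat\nu$ is of class~$C^1$. For
$\theta_t:=e^{tA^T}\theta$, \eqref{OU} says that
$\frac d{dt}\hat\nu(\theta_t)
 =\frac12\theta_t^T\sigma^2(c)\theta_t\,\hat\nu(\theta_t)$.
Thus $|\hat\nu(\theta_t)|$ is non-decreasing. Its limit as $t\to\infty$ is
$|\hat\nu(0)|=0$, so $\hat\nu(\theta)=0$.
\end{proof}

\begin{theorem}\label{onenorm}
For all large~$n$ and all $u\in\cU_n$,
\[
   \|u\|_1\ \le\ C|\ip u1|+C\ip{|\cA_n^*u|}{1+|w|^2}.
\]
\end{theorem}

\begin{proof}
If not, then along some sequence $n\to\infty$ there are $u_n\in\cU_n$ with
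\[
  \|u_n\|_1=1,\qquad \ip{u_n}1\to0,\qquad \ip{|\cA_n^*u_n|}{1+|w|^2}\to0.
\]
Lemma~\ref{moment} gives $\ip{|u_n|}\omega\le C$, and hence, for every $L>0$,
\begin{equation}\label{UI}
  \ip{|u_n|}{|w|}\le C,\qquad
  \ip{|u_n|}{|w|\,I[|w|>L]}\le C/\min\{L,\sqrt n\}.
\end{equation}
Regard $u_n$ as a signed measure in the variable~$w$. Along a subsequence, its
positive and negative parts converge weakly to measures with finite first
moments. Their difference~$\nu$ has total mass zero.

For $g:=e^{i\theta\cdot w}$, we have
\[
  \cA_ng\ =\ g\,\Bigl\{ih^{-1}\theta\cdot F(c+hw)
   +h^{-2}\sum_j\lambda_j(c+hw)(e^{ih\theta\cdot j}-1-ih\theta\cdot j)\Bigr\}.
\]
For fixed~$\theta$, this is bounded in modulus by $C(1+|w|)$, in view of
\eqref{lip} and~B2. It converges to the integrand in~\eqref{OU}, uniformly for
bounded~$w$. Since $\ip{u_n}{\cA_ng}=\ip{\cA_n^*u_n}g\to0$, it follows
from~\eqref{UI} that $\nu$ satisfies~\eqref{OU}. Hence $\nu=0$.

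Now apply~\eqref{duhamel} with $\xi\equiv c$, $f:={\rm sign}(u_n)$ and a fixed
$\tau>0$. By Lemma~\ref{walk}\,(2),
\[
   |f_t(k+l)-f_t(k)|\ \le\ Ch|l|\,t^{-1/2}.
\]
Thus the functions~$f_\tau$, which depend on~$n$, extend to functions of
$w\in\R^d$ bounded by~$1$ and with Lipschitz constant $C\tau^{-1/2}$. By
tightness and the Arzel\`a--Ascoli theorem, weak convergence is uniform over
such functions, and so $\ip{u_n}{f_\tau}\to0$. Moreover,
$|e_t|\le C|w|\,t^{-1/2}$ by~\eqref{et}. Therefore \eqref{duhamel}
and~\eqref{UI} yield
\[
   1\ =\ \ip{u_n}f\ \le\ C\sqrt\tau+o(1),
\]
with $C$ not depending on~$\tau$. For small~$\tau$, this is a contradiction.
\end{proof}

\section{Local expansion of the equilibrium distribution}

We first check that $Q_n$ is well defined.

\begin{lemma}\label{polys}
The equations~\eqref{Pr} have unique polynomial solutions $P_1,\ldots,P_m$.
\end{lemma}

\begin{proof}
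Since $\cL_0\varphi=0$, we have
\[
  \cL_0(P\varphi)=\varphi\,\bigl\{\tfrac12{\rm tr}(\sigma^2(c)D^2P)
     -(\sigma^2(c)\Sigma^{-1}w+Aw)\cdot\nabla P\bigr\}.
\]
So, for each~$l$, $\cL_0$ maps the finite dimensional space
$\{P\varphi\colon\deg P\le l,\ \int P\varphi=0\}$ into itself. It is injective
there, by Lemma~\ref{unique} and integration by parts, and hence bijective.
Every term in~\eqref{Ls} is a derivative, so that
$\sum_{s=1}^r\cL_s(P_{r-s}\varphi)$ belongs to one of these spaces. The lemma
follows by induction on~$r$.
\end{proof}

Let $\chi\colon\R^d\to[0,1]$ be smooth, equal to~$1$ near zero, and supported in
$\{|y|<\delta\}$. Define $\tQ_n(k):=\chi(hw)Q_n(k)$, so that $\tQ_n\in\cU_n$, and
$\tl_j(y):=\chi(y)\lambda_j(c+y)$. The functions $\tl_j$ satisfy the bounds
of~B4 on all of~$\R^d$, up to a constant factor. With the notation
\[
   E_b(G,y)(w)\ :=\ G(w-y)-\sum_{l=0}^b\frac{(-y\cdot\nabla)^lG(w)}{l!},
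\]
we have
\begin{equation}\label{rn}
   \cA_n^*\tQ_n(k)=h^dr_n(w),\qquad\mbox{where}\quad
   r_n:=h^{-2}\sum_jE_0\bigl(\tl_j(h\,\cdot)\,q_n,\,hj\bigr).
\end{equation}
We measure functions of~$w$ by
\[
   N(G)\ :=\ \sup_k|G(w)|+h^d\sum_k(1+|w|^2)|G(w)|.
\]
If $G$ and its derivatives up to order $b+1$ are bounded by $Ke^{-|w|}$, then
\begin{equation}\label{taylor}
   N(E_b(G,y))\ \le\
   \begin{cases} CK|y|^{b+1},&|y|\le1;\\ CK|y|^{\max\{b,2\}},&|y|>1.\end{cases}
\end{equation}
The first case is Taylor's theorem. For the second, bound the terms separately,
using $N(e^{-|\cdot-y|})\le C(1+|y|^2)$.

\begin{lemma}\label{residual}
Let $\ell_n:=h^{-2}\sum_j\lambda_j(c)E_{m+2}(q_n,hj)$. Then
\begin{enumerate}
\item $N(r_n-\ell_n)=o(h^m)$, and $N(r_n-\ell_n)=O(h^{m+1})$ if $M\ge m+2$;
\item $N(r_n)=o(h^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tl_j=\sum_{a=0}^{m+1}\lambda_{j,a}+\psi_j$ in~\eqref{rn}, and expand the
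term containing~$\lambda_{j,a}$ to order $m+2-a$. The coefficient of~$h^{-1}$
is $-F(c)\cdot\nabla q_n=0$, and we obtain
\begin{align*}
  r_n-\ell_n\ &=\ \sum_{s=0}^mh^s\cL_sq_n
    +\sum_{a=1}^{m+1}h^{a-2}\sum_jE_{m+2-a}(\lambda_{j,a}q_n,hj)\\
   &\qquad+h^{-2}\sum_jE_0\bigl(\psi_j(h\,\cdot)\,q_n,hj\bigr)
   \ =:\ R_{n1}+R_{n2}+R_{n3}.
\end{align*}
By~\eqref{Pr}, the powers $h^0,\ldots,h^m$ cancel in~$R_{n1}$, and so
$N(R_{n1})=O(h^{m+1})$. For~$R_{n2}$, we use~\eqref{taylor} with
$K=Cc_j|j|^{a-1}$ and $b=m+2-a\ge1$, giving
\[
  N(R_{n2})\ \le\ C\sum_{a=1}^{m+1}h^{a-2}\sum_jc_j|j|^{a-1}(h|j|)^{m+3-a}
   \ =\ O(h^{m+1}).
\]
For~$R_{n3}$, define
\[
  \gamma_{jn}\ :=\ \sup_{t\ge0}\,e^{-t}\sup_{|y|\le ht}\|D^{m+1}\psi_j(y)\|.
\]
Since $D^{m+1}\psi_j(y)=D^{m+1}\tl_j(y)-D^{m+1}\tl_j(0)$, we have
$\gamma_{jn}\le Cc_j|j|^m$, and $\gamma_{jn}\to0$ as $n\to\infty$ for each~$j$.
If $M\ge m+2$, then also $\gamma_{jn}\le Cc_j|j|^m\min\{1,h|j|\}$. The
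derivatives of~$\psi_j$ of orders $0,\ldots,m+1$ vanish at zero, so
$\psi_j(h\,\cdot)q_n$ and its gradient are bounded by
$Ch^{m+1}\gamma_{jn}e^{-|w|}$. Thus~\eqref{taylor}, with $b=0$, gives
\[
   N(R_{n3})\ \le\ Ch^m\sum_j\gamma_{jn}\,|j|\max\{1,h|j|\}.
\]
This is $o(h^m)$ by dominated convergence, and is $O(h^{m+1})$ if $M\ge m+2$.
Part~1 is proved.

If $\alpha$ is not an integer, then $M\ge m+2$. Hence
$N(r_n-\ell_n)=o(h^\alpha)$ in all cases. Finally, \eqref{taylor} gives
\[
  N(\ell_n)\ \le\ Ch^\alpha\sum_jc_j|j|^{2+\alpha}
      \min\bigl\{(h|j|)^{m-\alpha},(h|j|)^{m+1-\alpha}\bigr\}.
\]
The minimum is at most~$1$ and tends to zero for each~$j$, which proves part~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}]
Let $u_n:=\Pi_n-\tQ_n\in\cU_n$, so that $\cA_n^*u_n=-h^dr_n(w)$. Because $q_n$
has normal tails, $\|Q_n-\tQ_n\|_1$ and $\sup_{|z-c|>\delta/4}|\tQ_n|$ are
$O(n^{-p})$ for every~$p$. So is $\ip{u_n}1$, by the Poisson summation formula,
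because $\int q_n=1$. Theorem~\ref{onenorm} therefore gives
\[
   \|u_n\|_1\ \le\ CN(r_n)+O(n^{-p})\qquad\mbox{for every }p.
\]
Theorems \ref{supnorm} and~\ref{far} then give
\begin{equation}\label{upper}
   \|u_n\|_\infty\ \le\ Ch^dN(r_n)+o(n^{-2-\alpha}),
\end{equation}
and it remains only to apply Lemma~\ref{residual}\,(2).
\end{proof}

For the rest of the section, $d=1$. We first make the case $\alpha=1$ explicit.
From $w\varphi=-v\varphi'$ and $w^2\varphi=v^2\varphi''+v\varphi$, we find
\begin{align*}
  \cL_1\varphi\ &=\ -\tfrac12F''(c)(w^2\varphi)'+\tfrac12(\sigma^2)'(c)(w\varphi)''
     -\tfrac16\sum_jj^3\lambda_j(c)\,\varphi'''\\
   &=\ -\tfrac12vF''(c)\varphi'-\tfrac12|F'(c)|\,\kappa\,\varphi'''.
\end{align*}
Since $\cL_0\varphi^{(l)}=lF'(c)\varphi^{(l)}$, it follows that
\begin{equation}\label{P1}
   P_1\varphi\ =\ -\kappa_0\varphi'-\tfrac16\kappa\,\varphi''',\qquad
   \kappa_0:=vF''(c)/\{2|F'(c)|\}.
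\end{equation}
The immigration--death process with $\lambda_1=v$ and $\lambda_{-1}(z)=z$ has
equilibrium distribution $\Po(nv)$, and for it $\kappa_0=0$ and $\kappa=v$. So
Theorem~\ref{expansion} includes the classical expansion
\begin{equation}\label{poisson}
  \Po(nv)\{k-\lfloor nc\rfloor+\lfloor nv\rfloor\}
   =h\varphi(w)+h^2\{\vartheta_n\varphi'(w)-\tfrac16v\varphi'''(w)\}+o(h^2),
\end{equation}
uniformly in~$k$, where
$\vartheta_n:=(nc-\lfloor nc\rfloor)-(nv-\lfloor nv\rfloor)\in[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{exact}]
Here $m=0$, $q_n=\varphi$ and $N(r_n-\ell_n)=O(h)$. With $u_n$ as above,
\eqref{poisson} gives $\Delta_n=\|u_n\|_\infty+O(h^2)$. In the terms of~$\ell_n$
with $h|j|\le1$, substitute
$E_2(\varphi,y)=E_3(\varphi,y)-y^3\varphi'''/6$. Then \eqref{taylor} shows that
$N(\ell_n)\le C\varepsilon_n$, and \eqref{upper} gives
$\Delta_n\le C(h\varepsilon_n+h^2)$.

For the converse, let $g$ be either $\varphi$ or~$\varphi'$, as a function
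of~$w$. Since $F(c)=0$,
\[
  \cA_ng=h^{-2}\sum_j\lambda_j(c)E_1(g,-hj)
     +h^{-2}\sum_j\{\lambda_j(c+hw)-\lambda_j(c)\}E_0(g,-hj),
\]
and so $h\|\cA_ng\|_1\le C$, by \eqref{lip} and~\eqref{taylor}. On the other
hand,
\[
   \ip{u_n}{\cA_ng}\ =\ -h\sum_kr_n(w)g(w)\ =\ -\int\ell_ng+O(h),
\]
where the sum can be replaced by an integral because $\ell_n$ and~$\ell_n'$ are
bounded on~$\R$, uniformly in~$n$. Hence
\begin{equation}\label{lower}
  \Bigl|h^{-2}\sum_j\lambda_j(c)\int E_2(\varphi,hj)\,g\Bigr|
    \ \le\ C(h^{-1}\Delta_n+h).
\end{equation}
Now $\int\varphi(w-y)\varphi(w)\,dw=\Gamma e^{-y^2/(4v)}$, with
$\Gamma:=(4\pi v)^{-1/2}$, and the derivative of this function is
$\int\varphi(w-y)\varphi'(w)\,dw$. Subtracting their Taylor polynomials of
degree two, we find that
\begin{align*}
  \int E_2(\varphi,y)\,\varphi&=\Gamma\Bigl\{e^{-y^2/(4v)}-1+\frac{y^2}{4v}\Bigr\}
      \ \ge\ C^{-1}\min\{y^2,y^4\},\\
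  \int E_2(\varphi,y)\,\varphi'&=\frac{\Gamma y}{2v}\{1-e^{-y^2/(4v)}\}
      =\frac{\Gamma y^3}{8v^2}\,I[|y|\le1]+O(\min\{y^2,y^4\}).
\end{align*}
Taking $g=\varphi$ in~\eqref{lower} shows that the first two terms
of~$\varepsilon_n$ are at most $C(h^{-1}\Delta_n+h)$. Taking $g=\varphi'$ then
shows the same for the third.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates}]
By Theorem~\ref{exact}, $\Delta_n=O(n^{-(1+\beta)/2})$ if and only if
$\varepsilon_n=O(n^{-\beta/2})$. Taking $n=\lfloor x\rfloor^2$ shows that the
conditions in part~2 are necessary. They are sufficient because, summing over
dyadic blocks, the tail condition implies that
$\sum_{|j|\le x}|j|^p\lambda_j(c)=O(x^{p-2-\beta})$ for $p>2+\beta$. Part~1 is a
special case. For part~3, Theorem~\ref{expansion}, \eqref{P1}
and~\eqref{poisson} give
\[
  n\Delta_n\ =\ \sup_{w\in\R}\bigl|(\kappa_0+\vartheta_n)\varphi'(w)
      +\tfrac16(\kappa-v)\varphi'''(w)\bigr|+o(1),
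\]
and $\varphi'$ and $\varphi'''$ are linearly independent.
\end{proof}

\section{Sharpness of the exponents}

A single example gives all three lower bounds. Individuals of one type arrive in
batches, and, when they are numerous, prevent the other types from immigrating.
After a very large batch, the other types die out, and the process has to return
along a coordinate axis.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $0<\eta<1/2$, and put $\beta:=\alpha+\eta$ and $K:=4/\eta$. Let $a_l$,
$l\ge1$, be proportional to $l^{-3-\beta}$, with $\sum_lla_l=1$. Let
$\zeta\colon\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,2]$ and $\zeta=0$
on $[3,\infty)$. With ${\bf e}_i$ denoting the coordinate vectors, the non-zero
rates are
\[
  \lambda_{l{\bf e}_1}=a_l,\qquad \lambda_{-{\bf e}_1}=z_1,\qquad
  \lambda_{{\bf e}_i}=K\zeta(z_1),\qquad \lambda_{-{\bf e}_i}=Kz_i,
\]
for $l\ge1$ and $2\le i\le d$. The process is irreducible on~$\Z_+^d$, and
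B2--B4 hold with $c=(1,\ldots,1)$. We have $A={\rm diag}(-1,-K,\ldots,-K)$.
Because $|\zeta(z_1)-1|\le|z_1-1|$, the function
$V:=Kd(z_1-1)^2+\sum_{i\ge2}(z_i-1)^2$ satisfies
$F\cdot\nabla V\le-K|z-c|^2$. Thus B1 holds as well.

First consider the annulus ${\mathcal R}:=\{k\colon n^\eta\le|w|\le5n^\eta\}$.
Let $g:=\psi(n^{-\eta}|w|)$, where $\psi\ge0$ is smooth, supported in $[1,5]$,
and equal to~$1$ on $[2,4]$. By Taylor's theorem, $|\cA_ng|\le C$
on~${\mathcal R}$, and clearly $\cA_ng\ge0$ elsewhere. If $|w|\le n^\eta/2$, the
batches with $5n^\eta/2\le hl\le7n^\eta/2$ give
$\cA_ng\ge C^{-1}n^{-\beta/2-\eta(2+\beta)}$. This last set has probability
tending to~$1$, by Lemma~\ref{moment}. Since $\ip{\Pi_n}{\cA_ng}=0$, it follows
that
\[
   \Pi_n({\mathcal R})\ \ge\ C^{-1}n^{-\beta/2-\eta(2+\beta)}.
\]
There are $O(n^{d/2+d\eta})$ points in~${\mathcal R}$, and $Q_n$ is smaller
there than any power of~$n$. Hence
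\begin{equation}\label{low1}
 \begin{split}
   \|\Pi_n-Q_n\|_1\ &\ge\ C^{-1}n^{-\beta/2-\eta(2+\beta)},\\
   \|\Pi_n-Q_n\|_\infty\ &\ge\ C^{-1}n^{-(d+\beta)/2-\eta(2+\beta+d)}.
 \end{split}
\end{equation}

Next, consider the half line ${\mathcal H}:=\{l{\bf e}_1\colon l\ge3n\}$. It can
be left only from the point $x:=3n{\bf e}_1$, at rate~$3n$. In equilibrium,
entries and exits occur at the same mean rate, and so
\begin{equation}\label{flux}
   3nt\,\Pi_n(x)\ \ge\ \pr[Z_n(0)\notin{\mathcal H},\ Z_n(t)\in{\mathcal H}].
\end{equation}
Take $t:=\frac12\eta\log n$. With probability at least
$C^{-1}n^{1-(1+\eta)(2+\beta)}$, we have $|Z_n(0)/n-c|\le1$, and a batch of size
at least $n^{1+\eta}$ arrives during $[0,1]$. Condition on this event.

The number of members of the first such batch still alive at time~$t$ dominates a
binomial variable with mean at least $n^{1+\eta/2}$. With probability tending
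to~$1$, it exceeds~$3n$, in which case no individual of another type immigrates
during $[1,t]$. Also, type~1 evolves autonomously, and, given its path, each
other type immigrates at rate at most~$Kn$. So the expected number of individuals
of the other types present at time~$1$ is $O(n)$, and the expected number of
these still alive at time~$t$ is $O(ne^{-Kt})=O(n^{-1})$.

Thus $Z_n(t)\in{\mathcal H}$ with conditional probability tending to~$1$. Since
$Q_n(x)$ is exponentially small, \eqref{flux} gives
\begin{equation}\label{low2}
   \|\Pi_n-Q_n\|_\infty\ \ge\ C^{-1}n^{-(1+\eta)(2+\beta)}/\log n.
\end{equation}
The theorem follows from \eqref{low1} and~\eqref{low2}, on choosing $\eta$ small
enough.
\end{proof}

\section*{Appendix}

We use the Foster--Lyapunov criterion in the following form.

\begin{theoremA}{\rm[Meyn \& Tweedie (1993), Theorems 2.1 and 4.2.]}
Let $\cA$ be the generator of an irreducible Markov jump process on a countable
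set. Suppose that $H\ge0$ has finite sublevel sets, and that
$\cA H\le-f+b\,I_K$ for a function $f\ge1$, a constant~$b$ and a finite set~$K$.
Then the process is non-explosive and positive recurrent, and its equilibrium
distribution~$\Pi$ satisfies $\sum_k\Pi(k)f(k)<\infty$.
\end{theoremA}

\end{document}
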